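\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Twin-free sets and the unimodality of $q$-Fibonomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical theorem of Sylvester says that the $q$-binomial coefficients are
unimodal. Bergeron, Ceballos and K\"ustner conjectured that this remains true
when each $q$-integer $[j]$ is replaced by $[F_j]$, where $F_j$ is a Fibonacci
number. We prove their conjecture. The combinatorial input is an inequality
for additive semigroups, obtained from nested layers and twin-free sets
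like those used to count core partitions into distinct parts.

The method also shows that the $q$-FiboCatalan polynomials have nonnegative
coefficients, and it decides unimodality for every Lucas sequence with coprime
positive parameters. The Fibonacci sequence is the only one of these for which
unimodality always holds.
\end{abstract}

\section{Introduction}

A polynomial $p_0+p_1q+\cdots+p_Dq^D$ is \emph{symmetric} if $p_k=p_{D-k}$ for
all $k$. It is \emph{unimodal} if its coefficients first weakly increase and
then weakly decrease. For a symmetric polynomial, this means that
$p_k\geq p_{k-1}$ for $1\leq k\leq D/2$. We write $[j]=1+q+\cdots+q^{j-1}$. The
model for many unimodality results is the following theorem of Sylvester
\cite{sylvester}.

\begin{theorem}
For all $m,n\geq1$, the $q$-binomial coefficient $\prod_{i=1}^n[m+i]/[i]$ is
unimodal.
\end{theorem}

A proof by linear algebra is given by Proctor \cite{proctor}, and a
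combinatorial one by O'Hara \cite{ohara}.

Let $F_0=0$, $F_1=1$ and $F_j=F_{j-1}+F_{j-2}$. Bergeron, Ceballos and
K\"ustner \cite{bck} introduced the \emph{$q$-Fibonomial coefficients}
\begin{equation}\label{eq:fibonomial}
  \prod_{i=1}^n\frac{[F_{m+i}]}{[F_i]}.
\end{equation}
They showed that these are polynomials with nonnegative coefficients, by
attaching weights to the tilings of Sagan and Savage \cite{sagan-savage}, and
they made the following conjecture.

\begin{conjecture}\label{conj:bck}
The polynomial \eqref{eq:fibonomial} is unimodal for all $m,n\geq1$.
\end{conjecture}

The strongest earlier result that we know is due to Connelly, Ito, Martinez,
Shevchenko and Yang \cite{cimsy}, who settle the cases $n\leq3$. Our main
result covers all $m$ and $n$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:bck} is true.
\end{theorem}

\begin{example}
For $m=n=3$, the polynomial \eqref{eq:fibonomial} is $[3][5][8]/[2]$, with
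coefficients
\[
  1,\ 2,\ 4,\ 5,\ 7,\ 7,\ 8,\ 7,\ 7,\ 5,\ 4,\ 2,\ 1 .
\]
The factor $[8]/[2]=1+q^2+q^4+q^6$ is not unimodal. Factors of this kind are
the reason why the conjecture does not follow from the unimodality of products
of symmetric unimodal polynomials.
\end{example}

To see what is special about the Fibonacci numbers, fix coprime integers
$a,b\geq1$ and consider the \emph{Lucas sequence} given by $U_0=0$, $U_1=1$ and
$U_j=aU_{j-1}+bU_{j-2}$. Put
\[
  P_{m,n}(q)=\prod_{i=1}^n\frac{[U_{m+i}]}{[U_i]},
\]
which is \eqref{eq:fibonomial} when $a=b=1$.

\begin{theorem}\label{thm:lucas}
If $(a,b)\neq(1,1)$, then $P_{m,n}$ is unimodal if and only if
$U_{\gcd(m,n)}=1$.
\end{theorem}

Along the way, we obtain a positivity result for analogs of the rational
Catalan numbers.

\begin{theorem}\label{thm:catalan}
If $U_{\gcd(m,n)}=1$, then $P_{m,n}/[U_{m+n}]$ is a polynomial with nonnegative
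integer coefficients.
\end{theorem}

For $a=b=1$, the hypothesis reads $\gcd(m,n)\leq2$ and the quotients are the
$q$-FiboCatalan polynomials. Their nonnegativity was also conjectured by
Bergeron, Ceballos and K\"ustner, and it is shown in \cite{cimsy} to follow
from Conjecture~\ref{conj:bck}. Our proof of it is direct.

The language of nested and twin-free sets comes from Straub's enumeration of core partitions into
distinct parts \cite{straub}, which builds on work of Xiong \cite{xiong}.
Straub cuts the set of first-column hook lengths of an $s$-core into layers of
length $s$. These layers are nested because the set is closed under subtracting
$s$. If the parts are distinct, the layers are also \emph{twin-free}, meaning
that they contain no two consecutive integers. We apply a similar slicing to a
set of indices $j$ for which $F_j$ is a sum of prescribed Fibonacci numbers.
Such a set is closed under addition, so its layers are nested. It is also
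twin-free up to the point from which it contains every integer. Nested layers
of numerical semigroups also appear, as gapset filtrations, in the work of
Eliahou and Fromentin \cite{ef}.

To pass from semigroups to coefficients, we use a known criterion for the
existence of weighted complete intersections. It goes back to Iano-Fletcher
\cite{fletcher} and to Pizzato, Sano and Tasin \cite{pst}. Gatzweiler,
Levic\'an-Santib\'a\~nez and Yoshida \cite{gly}, as well as Yang and Zhong
\cite{yz}, have recently used it to prove nonnegativity for quotients of
$q$-integers. Systems of parameters were used for $q$-Catalan numbers by Haiman
\cite{haiman}. These arguments yield nonnegativity. To reach unimodality, we
remove the three largest factors from \eqref{eq:fibonomial} and study the
one-dimensional ring that remains.

Section~\ref{sec:layers} contains the semigroup inequalities and the proof of
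Theorem~\ref{thm:catalan}. In Section~\ref{sec:diff}, we prove
Theorem~\ref{thm:main} for $\gcd(m,n)\leq2$, and Section~\ref{sec:gcd} treats
the remaining cases. Theorem~\ref{thm:lucas} is proved in
Section~\ref{sec:lucas}.

\section{Nested layers and twin-free sets}\label{sec:layers}

Intervals always denote sets of integers. By a \emph{semigroup} we mean a
subset of $\N=\{0,1,2,\ldots\}$ which contains $0$ and is closed under
addition. We use the two classical identities \cite{lucas}
\begin{equation}\label{eq:lucas}
  U_{i+j}=U_iU_{j+1}+b\,U_{i-1}U_j,\qquad \gcd(U_i,U_j)=U_{\gcd(i,j)},
\end{equation}
valid for $i\geq1$ and $j\geq0$.

The first lemma compares an arbitrary window of a semigroup with an initial
one.

\begin{lemma}\label{lem:layers}
Let $\Gamma$ be a semigroup and let $m,j\geq0$.
\begin{enumerate}
\item[(a)] We have $|\Gamma\cap(m,m+j]|\geq|\Gamma\cap(0,j]|$. If
  $m\notin\Gamma$, then even $|\Gamma\cap(m,m+j]|\geq|\Gamma\cap(0,j+1]|$.
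\item[(b)] Let $s,s'\in\Gamma$ be positive with $\gcd(s,s')\notin\Gamma$. Then
  $|\Gamma\cap[x,x+s)|>|\Gamma\cap(0,s]|$ for all $x\geq s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the largest element of $\Gamma$ not exceeding $m$. Adding
$\gamma$ maps $\Gamma\cap(0,j+m-\gamma]$ into
$\Gamma\cap(\gamma,m+j]=\Gamma\cap(m,m+j]$. This proves (a).

For (b), let $X_x$ be the set of residues modulo $s$ of the layer
$\Gamma\cap[x,x+s)$. Since $\Gamma+s\subseteq\Gamma$, we have
\[
  X_0\subseteq X_1\subseteq X_2\subseteq\cdots,\qquad
  |X_0|=|\Gamma\cap(0,s]| .
\]
Moreover, $s'+X_0\subseteq X_{s'}$. For $x\geq s'$, the set $X_x$ therefore
contains both $X_0$ and $s'+X_0$. If $|X_x|=|X_0|$, then $X_0=s'+X_0$. As
$0\in X_0$, it follows that $X_0$ contains the residue of $\gcd(s,s')$. But then
$\gcd(s,s')\in\Gamma$, contrary to assumption.
\end{proof}

For a nonempty set $I$ of positive integers, let $\Gamma_I$ be the set of all
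$j\in\N$ such that $U_j$ lies in the semigroup generated by $\{U_i:i\in I\}$.

\begin{lemma}\label{lem:index}
The set $\Gamma_I$ is a semigroup containing $I$. If it contains $j$ and $j+1$,
then it contains every larger integer. If it contains some $j$ with $U_j=1$,
then $\Gamma_I=\N$.
\end{lemma}

\begin{proof}
By \eqref{eq:lucas}, $U_{i+j}$ is a nonnegative integer combination of $U_i$
and $U_j$. This gives the first claim. The second follows from the recurrence,
and the third is clear.
\end{proof}

Next is the criterion mentioned in the introduction, in the form in which we
need it. We include the short proof. For the standard facts on regular
sequences and Cohen--Macaulay rings used below, see \cite{bh}.

\begin{lemma}\label{lem:ci}
Let $1\leq k\leq n$, and let $\ell,\delta\geq0$ satisfy $\ell+\delta=n-k+1$.
Suppose that
\[
  |\Gamma_I\cap(m,m+\ell]|\geq|I|-\delta
\]
for every nonempty $I\subseteq[k,n]$. Grade $R=\C[u_k,\ldots,u_n]$ by
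$\deg u_i=U_i$. Then general forms $f_1,\ldots,f_\ell$ of degrees
$U_{m+1},\ldots,U_{m+\ell}$ are a regular sequence. Hence
$R/(f_1,\ldots,f_\ell)$ is Cohen--Macaulay of dimension $\delta$, with Hilbert
series
\[
  \prod_{i=1}^{\ell}(1-q^{U_{m+i}})\Big/\prod_{i=k}^n(1-q^{U_i}).
\]
\end{lemma}

\begin{proof}
Let $T_I$ be the set of points whose nonzero coordinates are exactly the $u_i$
with $i\in I$. If $m+j\in\Gamma_I$, then some monomial of degree $U_{m+j}$
vanishes nowhere on $T_I$. Vanishing at a given point of $T_I$ is then a
nontrivial linear condition on $f_j$. So each point of $T_I$ imposes at least
$|I|-\delta$ independent conditions on $(f_1,\ldots,f_\ell)$.

Since $\dim T_I=|I|$, a dimension count on the incidence variety shows that the
common zeros of general forms in $T_I$ have dimension at most $\delta$. This
holds for all $I$. The $\ell$ forms therefore cut out a set of codimension
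$\ell$, and so they are a regular sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalan}]
The case $n=1$ is trivial. For $n\geq2$, the quotient in question is
\[
  \prod_{i=1}^{n-1}(1-q^{U_{m+i}})\Big/\prod_{i=2}^n(1-q^{U_i}).
\]
By Lemma~\ref{lem:ci} with $k=2$ and $\delta=0$, it suffices to show that
$|\Gamma\cap(m,m+n)|\geq|I|$, where $\Gamma=\Gamma_I$ and $I\subseteq[2,n]$.

This is obvious if $\Gamma=\N$. Otherwise, $\gcd(m,n)\notin\Gamma$ by
Lemma~\ref{lem:index}, and we claim that
$|\Gamma\cap(m,m+n)|\geq|\Gamma\cap(0,n]|$. If $m\notin\Gamma$ or
$n\notin\Gamma$, the claim follows from Lemma~\ref{lem:layers}(a) with $j=n-1$.
If $m,n\in\Gamma$, it follows from Lemma~\ref{lem:layers}(b) with $s=n$ and
$s'=x=m$. Since $I\subseteq\Gamma\cap(0,n]$, we are done.
\end{proof}

For Theorem~\ref{thm:main}, we need a window that is shorter by two. This is
where twin-free sets enter.

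\begin{lemma}\label{lem:curve}
Let $a=b=1$ and $m\geq n\geq3$. Then general forms of degrees
$F_{m+1},\ldots,F_{m+n-3}$ are a regular sequence in $\C[u_3,\ldots,u_n]$. The
quotient $C$ is a Cohen--Macaulay ring of dimension one with Hilbert series
\[
  V(q)=\prod_{i=1}^{n-3}(1-q^{F_{m+i}})\Big/\prod_{i=3}^n(1-q^{F_i}).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ci} with $k=3$ and $\delta=1$. Let $I\subseteq[3,n]$ be
nonempty and let $\Gamma=\Gamma_I$. We have to show that
$|\Gamma\cap(m,m+n-3]|\geq|I|-1$.

If $\Gamma\cap[0,n]$ is not twin-free, then $\Gamma$ contains the entire window
by Lemma~\ref{lem:index}, and $n-3\geq|I|-1$.

So assume that $\Gamma\cap[0,n]$ is twin-free. Then $1,2\notin\Gamma$, because
$F_1=F_2=1$. There are two possibilities.
\begin{enumerate}
\item At most one of $n-2,n-1,n$ lies in $\Gamma$. By
  Lemma~\ref{lem:layers}(a),
  \[
    |\Gamma\cap(m,m+n-3]|\geq|\Gamma\cap(0,n-3]|\geq|\Gamma\cap(0,n]|-1 .
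  \]
\item Both $n-2$ and $n$ lie in $\Gamma$, while $n-1$ does not. The greatest
  common divisor of $n-2$ and $n$ is $1$ or $2$, so it is not in $\Gamma$.
  Lemma~\ref{lem:layers}(b), with $s=n-2$, $s'=n$ and $x=m+1$, gives
  \[
    |\Gamma\cap(m,m+n-2]|\geq|\Gamma\cap(0,n-2]|+1=|\Gamma\cap(0,n]| .
  \]
  Shortening the window by one loses at most one element.
\end{enumerate}
In both cases, the claim follows from $I\subseteq\Gamma\cap(0,n]$.
\end{proof}

\section{Differences of consecutive coefficients}\label{sec:diff}

The goal of this section is the following part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:coprime}
The polynomial \eqref{eq:fibonomial} is unimodal if $\gcd(m,n)\leq2$ or
$\min(m,n)\leq3$.
\end{theorem}

We start with some observations that hold for every Lucas sequence. Write
\[
  P=P_{m,n}=P_{n,m},\qquad N=m+n,\qquad g=\gcd(m,n),\qquad A=U_N .
\]
Let $\zeta\neq1$ be a root of unity such that $\zeta^{U_j}=1$ for some
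$j\geq1$. We call the least such $j$ the \emph{rank} $r$ of $\zeta$. By
\eqref{eq:lucas}, $\zeta^{U_j}=1$ if and only if $r\mid j$. Since $(m,N]$
contains at least $\lfloor n/r\rfloor$ multiples of $r$, it follows that $P$ is
a polynomial. It has integer coefficients and is symmetric.

Let $D$ be the degree of $P$, and let $c(k)$ be the coefficient of $q^k$ in
$(1-q)P$. Thus $P$ is unimodal if and only if $c(k)\geq0$ for all $k\leq D/2$.
Finally, define
\begin{equation}\label{eq:h}
  h(k)=\frac1A\sum_{\zeta^A=1}(1-\zeta)P(\zeta)\,\zeta^{-k}.
\end{equation}

\begin{lemma}\label{lem:h}
For $k>D+1-A$, the coefficient of $q^k$ in the power series $P/[A]$ is $h(k)$.
In particular, $h$ is integer-valued. The nonzero terms of \eqref{eq:h} are
exactly those with $\zeta\neq1$ and $\zeta^{U_g}=1$.
\end{lemma}

\begin{proof}
The coefficient is $\sum_{j\geq0}c(k-jA)$, whereas $h(k)$ is the same sum over
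all integers $j$. The extra terms vanish when $k+A>D+1$.

Let $\zeta\neq1$ satisfy $\zeta^A=1$, so that its rank $r$ divides $N$. Then
$\lceil n/r\rceil$ factors of the numerator of $P$ vanish at $\zeta$, and so do
$\lfloor n/r\rfloor$ factors of the denominator. All these zeros are simple.
Hence $P(\zeta)\neq0$ if and only if $r\mid n$, which is equivalent to
$r\mid g$.
\end{proof}

From here until the end of Section~\ref{sec:gcd}, we take $a=b=1$ and, unless
stated otherwise, $m\geq n\geq3$. Put
\[
  B=F_{N-1},\qquad E=F_{N-2},
\]
so that $A=B+E$. Write $V(q)=\sum_xv(x)q^x$ for the series in
Lemma~\ref{lem:curve}, with $v(x)=0$ for $x<0$. The degree of $V$ as a rational
function is
\[
  \sigma=\sum_{i=1}^{n-3}F_{m+i}-\sum_{i=3}^nF_i=B-F_{m+2}-F_{n+2}+3 .
\]
Since $F_{m+2}\geq F_{n+2}\geq F_n+3$ and $B\leq2E$, we have
\begin{equation}\label{eq:sigma}
  \sigma\leq B-2F_n\leq2E-2F_n,\qquad D=\sigma+2A-2 .
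\end{equation}
Set
\[
  z(x)=v(x)+v(\sigma-x).
\]
Then $z(x)\geq0$ and $z(\sigma-x)=z(x)$ for all $x$, and $z(x)=v(x)$ for
$x>\sigma$.

For an interval $J$, we write $v(J)$ and $z(J)$ for the sums of $v$ and $z$ over
$J$. For instance, $v(x,y]$ is the sum over $(x,y]$. We also let
$W(t)=\sum_{x\leq t}v(x)$. The periodicity in the next lemma is an instance of
the usual reciprocity for Hilbert functions; compare \cite{stanley}.

\begin{lemma}\label{lem:shift}
The function $z$ is periodic. If $t\geq0$ and $J$ is an interval with at least
$t+F_n$ elements, then $z(J)\geq W(t)$. If moreover $J\subseteq\N$, then
$v(J)\geq W(t)$.
\end{lemma}

\begin{proof}
Let $K\subseteq\N$ contain a multiple of each of $F_3,\ldots,F_n$. We claim that
$\bigoplus_{x\in K}C_x$ contains a nonzerodivisor of $C$, not necessarily
homogeneous. Indeed, $C$ has depth one, so each of its finitely many associated
primes misses some variable $u_i$. It therefore misses a power of $u_i$ with
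degree in $K$. The claim follows because a complex vector space is not a finite
union of proper subspaces.

First take $K=\{T\}$ with $T=F_3\cdots F_n$. We obtain a homogeneous
nonzerodivisor of degree $T$, so $(1-q^T)V$ is a polynomial. Since
$V(q)=-q^\sigma V(1/q)$, the expansion of $V$ at infinity is
$-\sum_xv(\sigma-x)q^x$. The expansions at zero and at infinity agree after
multiplication by $1-q^T$. Their difference is $\sum_xz(x)q^x$, so $z$ has
period $T$.

Now let $J\subseteq\N$, and let $K$ consist of the $F_n$ smallest elements of
$J$. Multiplication by the resulting nonzerodivisor embeds
$\bigoplus_{x\leq t}C_x$ into $\bigoplus_{x\in J}C_x$. Hence $v(J)\geq W(t)$.
The inequality for $z$ follows on translating $J$ by a large multiple of $T$.
\end{proof}

Put
\[
  \mu=\min_xz(x),\qquad \eta=\max_k|h(k)| .
\]
The next lemma reduces unimodality to a comparison of these two numbers.

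\begin{lemma}\label{lem:criterion}
For all $k\leq D/2$, we have
\begin{equation}\label{eq:c}
  c(k)=v(k-E,k]-W(k-B).
\end{equation}
Moreover, $P$ is unimodal if $n=3$ or if $\mu+2>2\eta$.
\end{lemma}

\begin{proof}
Because $A=B+E$, two terms cancel in the product of the three largest factors,
and we get
\[
  (1-q)P=V\cdot\frac{(1-q^E)(1-q^B)(1-q^A)}{1-q}
  =V\cdot\bigl([E]-q^B[2E]+q^{A+B}[E]\bigr).
\]
By \eqref{eq:sigma}, $k\leq D/2$ implies $k<A+E=B+2E\leq A+B$. Comparing
coefficients gives \eqref{eq:c}.

Fix $k\leq D/2$ and put $t=k-B$. If $t<0$, then $c(k)\geq0$ is clear. If
$0\leq t\leq E-F_n$, then $(k-E,k]$ consists of $E\geq t+F_n$ nonnegative
integers, and $c(k)\geq0$ by Lemma~\ref{lem:shift}. For $n=3$, we have
$\sigma=-2$ and $t\leq D/2-B=E-F_3$, so this case is complete.

Assume now that $t>E-F_n$. Then $k-E>B-F_n>\sigma$, and therefore
$v(k-E,k]=z(k-E,k]$. Since $P/[A]=V\cdot[E]\cdot(1-q^B)$, Lemma~\ref{lem:h}
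shows that
\[
  h(x)=z(x-E,x]-z(x-B-E,x-B]
\]
for large $x$. Both sides are periodic, so this holds for all $x$. Taking $x=k$,
we find
\begin{equation}\label{eq:c2}
  c(k)=h(k)+z(t-E,t]-W(t).
\end{equation}

Put $u=\sigma-t-1$. By \eqref{eq:sigma}, $2t>\sigma$, so $u<t$. The reflection
$x\mapsto\sigma-x$ maps $(u,t]$ to itself and maps $(t-E,t]$ to $(u,u+E]$. Hence
\[
  2W(t)=2W(u)+z(u,t],\qquad z(t-E,t]=z(u,u+E].
\]
The interval $J=(t-E,u+E]$ has $u-t+2E=D+1-2k\geq1$ elements. By telescoping,
\[
  z(t-E,t]+z(u,u+E]=z(u,t]+z(J).
\]
Substituting these three identities into \eqref{eq:c2} yields
\begin{equation}\label{eq:c3}
  2c(k)=2h(k)+z(J)-2W(u).
\end{equation}

We claim that $z(J)\geq2W(u)+\mu$. If $u<0$, this holds because $W(u)=0$ and $J$
is nonempty. If $u\geq0$, then \eqref{eq:sigma} gives
\[
  |J|=2u+1+2E-\sigma\geq2(u+F_n)+1 .
\]
So $J$ contains two disjoint intervals of size $u+F_n$ and one further point,
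and the claim follows from Lemma~\ref{lem:shift}.

By \eqref{eq:c3}, we now have $2c(k)\geq\mu-2\eta$. If $\mu+2>2\eta$, then the
integer $c(k)$ exceeds $-1$ and is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
We may assume that $m\geq n$. For $n\leq2$, the polynomial is a $q$-integer or
a product of two $q$-integers, and these are unimodal. The case $n=3$ is part of
Lemma~\ref{lem:criterion}. If $n\geq4$ and $g\leq2$, then $F_g=1$, so $\eta=0$
by Lemma~\ref{lem:h}. Since $\mu\geq0$, Lemma~\ref{lem:criterion} applies again.
\end{proof}

\section{Parameters with a common factor}\label{sec:gcd}

If $g\geq3$, then $h$ is not zero, and we need estimates for $\mu$ and $\eta$.
A lower bound for $\mu$ comes from counting common zeros of the forms that
define $C$.

\begin{lemma}\label{lem:mu}
If $m\geq n\geq4$ and $m\geq5$, then
\[
  \mu\geq\bigl(\lfloor F_{N-3}/6\rfloor-1\bigr)\,F_{m-3}^{\,n-4}.
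\]
\end{lemma}

\begin{proof}
Put $\rho=\lfloor F_{N-3}/6\rfloor$, and let $M$ be the right-hand side. We may
assume that $\rho\geq2$. The variables $u_3$ and $u_4$ have degrees $2$ and $3$,
so there are monomials in these two variables of every degree at least $2$. We
first construct special forms $f_j$ of degree $F_{m+j}$, for $1\leq j\leq n-3$.

The equation $2i+3j=F_{N-3}$ has at least $\rho$ solutions in $\N^2$, and the
corresponding values of $i+j$ are consecutive. We can therefore choose a form
$f_{n-3}$ in $u_3,u_4$ whose restriction to $u_3=u_4=y$ is a power of $y$ times
$y^{\rho-1}-1$.

For $5\leq i\leq n$, identity \eqref{eq:lucas} gives
$F_{m+i-4}=F_iF_{m-3}+F_{i-1}F_{m-4}$, and the last summand is at least $3$. So
we can take
\[
  f_{i-4}=u_i^{F_{m-3}}\,w_i-w_i',
\]
where $w_i$ and $w_i'$ are monomials in $u_3,u_4$ of suitable degrees.

On the hyperplane $u_3=u_4=y$, these forms give a triangular system of $n-3$
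equations in the unknowns $y,u_5,\ldots,u_n$. It has $M$ solutions with
$y\neq0$, and its Jacobian is invertible at each of them. By the implicit
function theorem, the solutions persist under small changes of the forms. By
Lemma~\ref{lem:curve}, there are regular sequences arbitrarily close to our
special forms. We may thus assume that the forms defining $C$ vanish at $M$
distinct points with $u_3=u_4\neq0$.

For each of these points, choose a polynomial which is nonzero there and
vanishes at the other $M-1$ points. The function $u_4/u_3$ has degree $1$ and
equals $1$ at all $M$ points. Using its powers, we can make our polynomials
homogeneous without changing their values at the points. We then multiply by
monomials in $u_3,u_4$ to clear denominators and to reach any sufficiently large
degree $x$. The resulting $M$ forms are linearly independent in $C_x$, as is
seen by evaluating them at the points. Hence $v(x)\geq M$ for all large $x$, and
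$\mu\geq M$ by periodicity.
\end{proof}

\begin{lemma}\label{lem:eta}
Writing $r(\zeta)$ for the rank of $\zeta$, we have
\[
  \eta\leq\frac{2}{F_n}\sum_{\zeta^{F_g}=1,\ \zeta\neq1}
  F_{m+2}^{\,n/r(\zeta)-1}.
\]
The sum has fewer than $F_n$ terms, and each $r(\zeta)$ is a divisor of $g$
that is at least $3$.
\end{lemma}

\begin{proof}
The last sentence holds because $F_g\leq F_n$ and $F_1=F_2=1$.

Fix $\zeta$ as in the sum, with order $e$ and rank $r$. Let $j$ be a positive
multiple of $r$, so that $F_j\equiv0\pmod e$. Running the recurrence in both
directions from $j$ shows that
\[
  F_{j+i}\equiv F_{j+1}F_i\equiv\pm F_{j-i}\pmod e
  \qquad(0\leq i\leq j).
\]
Consequently, the nonzero product $\prod_{i=1}^{r-1}|1-\zeta^{F_{lr+i}}|$ does
not depend on $l\geq0$.

Since $r$ divides both $m$ and $n$, the factors of $P$ whose index is not a
multiple of $r$ cancel in absolute value at $\zeta$. The remaining factors give
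\[
  |P(\zeta)|=\prod_{j\in\{r,2r,\ldots,n\}}\frac{F_{m+j}}{F_j}
  \leq\frac{A}{F_n}\,F_{m+2}^{\,n/r-1},
\]
where we used $F_{m+j}=F_jF_{m+1}+F_{j-1}F_m\leq F_jF_{m+2}$ for $j<n$. Now
apply \eqref{eq:h}, Lemma~\ref{lem:h} and $|1-\zeta|\leq2$.
\end{proof}

One pair of parameters has to be checked directly.

\begin{example}\label{eg:44}
Let $m=n=4$. Then $E=8$, $B=13$, $D=40$ and
\[
  V=\frac{1-q^5}{(1-q^2)(1-q^3)}=\frac1{1-q^2}+\frac1{1-q^3}-1 .
\]
By \eqref{eq:c}, $c(k)\geq0$ for $k<13$. The remaining values with $k\leq D/2$
are listed in Table~\ref{tbl:44}. They are nonnegative, so $P$ is unimodal.
\end{example}

\begin{table}[h]
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
k&13&14&15&16&17&18&19&20\\ \hline
v(k-8,k]&7&6&7&7&6&7&7&6\\ \hline
W(k-13)&1&1&2&3&4&4&6&6\\ \hline
c(k)&6&5&5&4&2&3&1&0\\ \hline
\end{array}
\]
\caption{\label{tbl:44}The differences $c(k)$ for $m=n=4$}
\end{table}

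\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:coprime} and Example~\ref{eg:44}, we may assume that
$m\geq n\geq4$, $g\geq3$ and $(m,n)\neq(4,4)$. In particular, $m\geq5$. By
Lemma~\ref{lem:criterion}, it suffices to verify that $\mu+2>2\eta$. We use
Lemmas~\ref{lem:mu} and~\ref{lem:eta} in three cases.
\begin{enumerate}
\item Let $n\in\{4,5,7\}$. Then $g=n$ and every rank equals $n$, so $\eta<2$.
  As $\eta$ is an integer, $\eta\leq1$. On the other hand, $N\geq10$, so
  $F_{N-3}\geq13$ and $\mu\geq1$.

\item Let $n=6$. The root $\zeta=-1$ has rank $3$. There are at most six other
  roots in the sum, each of rank $6$. Since $F_6=8$, we get
  $2\eta\leq\frac12F_{m+2}+3$. On the other hand, $F_{m-3}\geq2$ and
  $F_{m+3}\geq\frac32F_{m+2}$, so
  \[
    \mu\geq4\Bigl(\frac{F_{m+3}-5}{6}-1\Bigr)\geq F_{m+2}-\frac{22}{3}.
  \]
  The required inequality follows from $F_{m+2}\geq21$.

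\item Let $n\geq8$, and put $y=F_{m-3}\geq5$. Then
  $F_{m+2}=8y+5F_{m-4}\leq13y\leq y^3$, and so
  \[
    \eta<2F_{m+2}^{\,n/3-1}\leq2y^{n-3}.
  \]
  Moreover, $F_{N-3}\geq F_{m+5}\geq34y$. Therefore
  $\mu\geq(5y-1)y^{n-4}\geq4y^{n-3}>2\eta$.
\end{enumerate}
This completes the proof.
\end{proof}

\section{A generalization}\label{sec:lucas}

We return to an arbitrary Lucas sequence and prove Theorem~\ref{thm:lucas}. If
$(a,b)\neq(1,1)$, then the sequence grows so quickly that the periodic function
$h$ appears unchanged among the differences $c(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:lucas}]
Let $S_j=U_1+\cdots+U_j$. The sequence $U_j$ is nondecreasing, and $a\geq2$ or
$b\geq2$. Hence $U_{j+1}\geq U_j+2U_{j-1}$ for $j\geq1$. We claim that
$S_j\leq U_{j+1}$. This is clear for $j\leq1$, and for $j\geq2$ induction gives
\[
  S_j=S_{j-2}+U_{j-1}+U_j\leq2U_{j-1}+U_j\leq U_{j+1}.
\]
In particular, $S_N\leq2A$, so that
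\begin{equation}\label{eq:degree}
  D=S_N-S_m-S_n\leq2A-S_m-S_n .
\end{equation}
Thus $D/2<A$. Since $(1-q)P=(1-q^A)\cdot P/[A]$, it follows that $c(k)$ is the
coefficient of $q^k$ in $P/[A]$ for all $k\leq D/2$. If $U_g=1$, these
coefficients are nonnegative by Theorem~\ref{thm:catalan}, and $P$ is unimodal.

Suppose that $U_g>1$. Then $g\geq2$, so $S_m,S_n\geq U_g+1$. By
Lemma~\ref{lem:h}, we have $c(k)=h(k)$ whenever $D+1-A<k\leq D/2$. By
\eqref{eq:degree}, the number of such integers $k$ is at least
\[
  A-\frac D2-\frac32\geq U_g-\frac12,
\]
and hence at least $U_g$. Lemma~\ref{lem:h} also shows that $h$ has period
$U_g$, has sum zero over a period, and is not identically zero. So $c(k)<0$ for
one of these $k$, and $P$ is not unimodal.
\end{proof}

\begin{example}
The Pell numbers $1,2,5,12,\ldots$ correspond to $(a,b)=(2,1)$. Here
$P_{2,2}=[5][12]/[2]$ has coefficients
\[
  1,\ 1,\ 2,\ 2,\ 3,\ 2,\ 3,\ 2,\ 3,\ 2,\ 3,\ 2,\ 2,\ 1,\ 1,
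\]
and the oscillation has period $U_2=2$.
\end{example}

\begin{example}
For $a=1$ and $b=d$, the recurrence is the one satisfied by the number of
$(s,ds-1)$-core partitions into distinct parts \cite{straub}. If $d\geq2$, then
$P_{m,n}$ is unimodal exactly when $\gcd(m,n)\leq2$. If $d=1$, it is always
unimodal.
\end{example}

\section{Conclusion}

We have shown that all $q$-Fibonomial coefficients are unimodal. Together,
Theorems~\ref{thm:main} and~\ref{thm:lucas} determine when $P_{m,n}$ is unimodal
for any coprime $a,b\geq1$. Since $U_3=a^2+b>1$, the polynomial $P_{3,3}$ fails
to be unimodal for every such Lucas sequence other than the Fibonacci sequence.

Our proofs use general forms, so they do not provide explicit injections between
the weighted tilings of \cite{bck}. For the same reason,
Theorem~\ref{thm:catalan} gives no tiling model for the $q$-FiboCatalan
polynomials. Both problems remain open here. Formula \eqref{eq:c} suggests that
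a natural first step is a combinatorial description of the numbers $v(x)$.

\end{document}
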